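\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{noitemsep}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TSP}{\textsc{tsp}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Tight Bounds for Bitonic and Pyramidal Tours in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Berg, Buchin, Jansen, and Woeginger showed that a shortest bitonic tour of $n$ points in the plane can be found in $\Oh(n\log^2 n)$ time, and a bitonic tour with the shortest longest edge in $\Oh(n\log^3 n)$ time. We give optimal algorithms for both problems. Once the points are sorted by $x$-coordinate, a shortest bitonic tour can be computed deterministically in $\Oh(n)$ time. The bottleneck version can be solved in $\Oh(n\log n)$ time, which matches a known lower bound.

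We also consider pyramidal tours, for which the order of the points is arbitrary. Here linear time is impossible: both versions have complexity $\Theta(n\log n)$ in the algebraic computation tree model. On the real RAM we find a shortest pyramidal tour in $\Oh(n+n\log n\log\rho)$ time if the order consists of $\rho$ runs that are monotone in $x$, and we solve the bottleneck version in $\Oh(n\log^2 n)$ time for every order.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $p_1,\dots,p_n$ be an ordered set of points in the plane. A tour is \emph{pyramidal} if it travels from $p_1$ to $p_n$ through increasing indices and returns through decreasing ones. It is \emph{bitonic} if the order is the left-to-right order. Pyramidal tours underlie many tractable cases of the \textsc{Traveling Salesman Problem} (\TSP)~\cite{GLS}, and finding a shortest bitonic tour in $\Oh(n^2)$ time is a well-known textbook exercise~\cite{CLRS}.

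De Berg, Buchin, Jansen, and Woeginger~\cite{BBJW} broke the quadratic barrier. They observed that the dynamic program amounts to $n$ insertions and $n$ nearest-neighbor queries on additively weighted points, and obtained a running time of $\Oh(n\log^2 n)$. For the \emph{bottleneck} version, in which the longest edge is minimized, they obtained $\Oh(n\log^3 n)$ time and proved a lower bound of $\Omega(n\log n)$, valid even for sorted input. Their algorithms work for every order of the points.

To our knowledge these bounds have not been improved, even for bitonic tours, which are also used for the \TSP{} in narrow strips~\cite{ABHK}. The underlying data structure has resisted improvement too: the best known bound for insertion-only additively weighted nearest neighbors is still $\Oh(\log^2 n)$ per operation~\cite{BW26}. Brewer and Wang~\cite{BW24} save a factor $\log\log n$ when a fixed line separates the sites from the queries. This leaves the question of what the textbook exercise really costs.

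\subsection{Our contributions}

Running times refer to the real RAM with square roots, and all our algorithms are deterministic. We also use \emph{algebraic computation trees}~\cite{BenOr}, the model of the lower bound in~\cite{BBJW}. Such a tree is charged only for arithmetic operations, square roots, and comparisons.

\paragraph{Bitonic tours.}
Our main result, Theorem~\ref{th:linear}, is that a shortest bitonic tour of points given in left-to-right order can be computed in $\Oh(n)$ time. Conversely, merging the two chains of a bitonic tour sorts the points. Up to linear time, the problem is therefore equivalent to sorting.

We avoid general nearest-neighbor structures by using how the weights arise. Every edge $p_kp_{k+1}$ turns out to be a barrier that no useful connection from an earlier point can cross. Nearest neighbors in a block of $m$ consecutive points can then be found in $\Oh(m^{\delta})$ time for some $\delta<1/4$, from a representation that takes only $\Oh(m^{4\delta})$ time to assemble from those of the sub-blocks. The costs over a hierarchy of blocks form a geometric series. The constant factor is huge, but a simple variant of the algorithm runs in $\Oh(n\log n)$ time.

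\paragraph{Pyramidal tours.}
Suppose the path $p_1p_2\cdots p_n$ splits into $\rho$ subpaths that are monotone in $x$. We find a shortest pyramidal tour in $\Oh(n+n\log n\log\rho)$ time (Theorem~\ref{th:runs}). Already for $\rho=5$ there is an $\Omega(n\log n)$ lower bound, so the general problem is strictly harder than the bitonic one. For arbitrary orders we match this bound with computation trees of depth $\Oh(n\log n)$ (Theorem~\ref{th:tree}). We do not know how to construct these trees efficiently. Thus, when $\rho=n^{\Omega(1)}$, we do not improve the real-RAM bound of~\cite{BBJW} for shortest pyramidal tours.

\paragraph{Bottleneck tours.}
We solve the bottleneck bitonic \TSP{} in optimal $\Oh(n\log n)$ time. For arbitrary orders we obtain $\Oh(n\log^2 n)$ time, and again computation trees of optimal depth $\Oh(n\log n)$ (Theorem~\ref{th:bottleneck}).

\paragraph{Related techniques.}
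The barrier property is a form of the usual exchange argument for crossing edges. Our stack of candidates resembles the one of Galil and Giancarlo~\cite{GG} for dynamic programs with a quadrangle inequality, which Klawe and Kleitman~\cite{KK} solve in $\Oh(n\,\alpha(n))$ time. Those results do not apply directly, since our distance matrix need not be totally monotone. We maintain the stack with certificates, as in kinetic data structures~\cite{BGH}, and compute their failure times by Megiddo's parametric search~\cite{Megiddo}. The computation trees use Fredman's method~\cite{Fredman}, which Chan and Zheng~\cite{CZ} developed for geometric problems and Brewer and Wang~\cite{BW24} applied to weighted nearest neighbors with a separating line. The grid and the envelopes of congruent disks in our bottleneck algorithm come from the decision algorithm of~\cite{BBJW}.

\section{Bitonic TSP in linear time}\label{se:linear}

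Throughout the paper the points have distinct $x$-coordinates $x_1,\dots,x_n$, and $\ell_i:=|p_ip_{i+1}|$. We compute optimal values. A tour is recovered by recording the minimizing indices.

For $k<i$, let $A[i,k]$ be the minimum total length of two index-increasing paths that share only their starting point $p_1$, cover $p_1,\dots,p_i$, and end at $p_i$ and $p_k$. The standard recurrence is $A[2,1]=\ell_1$ and
\[
A[i+1,k]=A[i,k]+\ell_i\quad(k<i),\qquad A[i+1,i]=\min_{k<i}\bigl(A[i,k]+|p_kp_{i+1}|\bigr).
\]
Put $L_i:=\ell_1+\dots+\ell_{i-1}$. Then $w_k:=A[i,k]-L_i$ does not depend on $i$. We regard $k$ as a \emph{site} with distance function $d_k(z):=w_k+|p_kz|$. The recurrence becomes
\begin{equation}\label{eq:dp}
w_1=0,\qquad w_i=\min_{k<i}d_k(p_{i+1})-\ell_i\quad(1<i<n),\qquad \OPT=L_n+\min_{k<n}d_k(p_n).
\end{equation}
We call the computation of $\min_{k<i}d_k(p_{i+1})$ \emph{query $i$}. The only property of the weights that we use in this section is the following consequence of~\eqref{eq:dp}:
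\begin{equation}\label{eq:barrier}
d_k(p_{k+1})\le d_a(p_{k+1})\qquad\text{for all }a<k.
\end{equation}
For the rest of the section we assume $x_1<\dots<x_n$.

\subsection{Segments that cannot cross}

Site $a$ is \emph{preferred} to site $b$ at a point $z$ if $d_a(z)<d_b(z)$, or if $d_a(z)=d_b(z)$ and $a>b$. The \emph{owner} of $z$ in a set $S$ of sites is the site preferred to all others in $S$. We only consider owners of points that lie strictly to the right of all sites in $S$. A segment \emph{passes above} a set of sites if each of them lies strictly below it.

\begin{lemma}\label{le:segments}
\leavevmode
\begin{enumerate}[(a)]
\item If $a$ is preferred to $b$ at $z$, then it is preferred to $b$ at every point of the segment $p_az$.
\item If $a<k$ and $a$ is preferred to $k$ at $z$, then $p_az$ does not meet the edge $p_kp_{k+1}$.
\item Let $z'$ be vertically above $z$, and let $s'$ and $s$ be their owners in $S$. On their common $x$-range, $p_{s'}z'$ lies weakly above $p_sz$, and strictly above it if $s'\ne s$. Hence, if $k>s$ and $p_sz$ passes above $\{h\in S:h\ge k\}$, then $s'<k$ and $p_{s'}z'$ passes above this set too.
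\end{enumerate}
\end{lemma}
\begin{proof}
For $u$ on $p_az$ we have $d_a(u)=d_a(z)-|uz|$ and $d_b(u)\ge d_b(z)-|uz|$. This proves~(a). If the segments in~(b) met at $u$, then $d_a(u)<d_k(u)$ by~(a), and so
\[
d_a(p_{k+1})\le d_a(u)+|up_{k+1}|<d_k(u)+|up_{k+1}|=d_k(p_{k+1}),
\]
contradicting~\eqref{eq:barrier}. Part~(c) is clear for $s=s'$. Otherwise the two segments are disjoint by~(a), and the one ending at $z'$ ends higher.
\end{proof}

A \emph{block} is a nonempty interval of indices. We write $A<B$ if $\max A<\min B$; the blocks need not be adjacent. The edges inside a block $B$ form a connected curve. So if $a<\min B$ is preferred at $z$ to all sites of $B$, then by~(b) the segment $p_az$ passes above $B$ or below $B$, and one point of $B$ tells us which. In particular, the owner $k$ of $z$ in a block $V$ is \emph{upper}, meaning that $p_kz$ passes above $\{h\in V:h>k\}$, or it is \emph{lower} in the symmetric sense. If $k=\max V$ it is both.

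We describe how to find upper owners. All definitions and data structures have mirror images for lower owners, and the algorithm runs both versions.

Let $A<B<C$ be blocks. We say that $A$ \emph{beats} $B$ at $z$ if the owner $a$ of $z$ in $A\cup B$ belongs to $A$ and $p_az$ passes above $B$. A point $z$ is a \emph{witness} for $(A,B,C)$ if its owner $b$ in $A\cup B\cup C$ belongs to $B$ and $p_bz$ passes above $C$. For $t>x_{\max C}$, the triple is \emph{open at time $t$} if it has a witness with $x$-coordinate $t$.

\begin{lemma}\label{le:open}
\leavevmode
\begin{enumerate}[(a)]
\item If $(A,B,C)$ is open at time $t$, then it is open at all times in $(x_{\max C},t]$.
\item Suppose $z$ has an upper owner in a block $V$, and this owner lies in $B$. Then $z$ is a witness for every triple $A<B<C$ of blocks inside $V$.
\item Let $B_1<\dots<B_m$ be blocks inside $V$ such that every three consecutive ones are open at time $x(z)$. If $z$ has an upper owner in $V$ and it lies in $B_g$, then $B_h$ beats $B_{h+1}$ at $z$ exactly when $h\ge g$.
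\end{enumerate}
\end{lemma}
\begin{proof}
Part~(a) follows from Lemma~\ref{le:segments}(a) by moving the witness towards its owner. Part~(b) is immediate.

In~(c), the statement ``$B_h$ beats $B_{h+1}$ at $z$'' is true for $h=g$ and false for $h=g-1$, whenever these indices are in range. It remains to show that it passes from $h$ to $h+1$. Let $(A,B,C)$ have a witness $z_0$ on the vertical line through $z$, and let $A$ beat $B$ at $z$. By Lemma~\ref{le:segments}(c), a block that beats another at some point also does so at all points vertically above it. At $z_0$, block $A$ does not beat $B$, so $z$ is above $z_0$. Since $B$ beats $C$ at $z_0$, it also does so at $z$.
\end{proof}

By part~(a), the times at which a triple is open are described by an endpoint, possibly infinite, and one bit that says whether the endpoint is included. We call this the \emph{deadline} of the triple.

\subsection{Searching a block in sublinear time}

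Let $\beta:=2^{28}$ and $\kappa:=114$, so that $\kappa^4<\beta$. The \emph{nodes of level $j$} are the blocks $\{(h-1)\beta^j+1,\dots,h\beta^j\}$ for $h\ge1$. They form a $\beta$-ary tree whose leaves are the sites. A node is \emph{complete} once its weights are known, its children are complete, and the deadlines of all $\Oh(1)$ triples of its children have been stored, for both mirror images.

\begin{lemma}\label{le:owner}
The owner of a point $z$ in a complete node of level $j$ can be found in $\Oh(\kappa^j)$ steps. The procedure accesses $z$ only by comparing two values $d_a(z)$ and $d_b(z)$, by testing $z$ against a line $p_ap_b$, and by comparing $x(z)$ with a stored deadline.
\end{lemma}
\begin{proof}
Start with the list of children. While some three consecutive members are not open at time $x(z)$, delete the middle one. This uses only stored deadlines and takes $\Oh(1)$ time. If the owner is upper, its child survives by Lemma~\ref{le:open}(b), and by Lemma~\ref{le:open}(c) binary search finds that child with at most $28$ tests of the form ``$B_h$ beats $B_{h+1}$''. Each test takes two recursive calls, and one more call finds the owner in the resulting child. Do the same for the mirror image and return the preferred one of the two sites found. There are at most $2(2\cdot28+1)=\kappa$ recursive calls.
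\end{proof}

We compute deadlines by the following form of parametric search~\cite{Megiddo}. Suppose a procedure with one real argument $u$ from an open interval $J$ answers \emph{yes} on an initial segment of $J$ and \emph{no} on the rest. Suppose also that it takes at most $q$ steps and accesses $u$ only through tests whose truth sets have $\Oh(1)$ boundary points. Then the initial segment can be found in $\Oh(q^2)$ steps.

To do so, maintain an interval $(u_0,u_1)$, initially $J$, such that the answer is yes up to $u_0$ and no from $u_1$ on. Simulate the procedure for all $u\in(u_0,u_1)$ at once. At each test, run the procedure on the boundary points of the test and shrink the interval until it contains none of them. The test is then constant on the interval. When the simulation ends, the answer is constant on $(u_0,u_1)$, and this determines the initial segment.

\begin{lemma}\label{le:deadline}
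The deadline of three complete nodes $A<B<C$ of level at most $j$ can be computed in $\Oh(\kappa^{4j})$ time.
\end{lemma}
\begin{proof}
Fix $t>x_{\max C}$. For $z=(t,y)$, let $s$ be the owner of $z$ in $A\cup B\cup C$. Call $y$ \emph{middle} if $z$ is a witness, \emph{high} if $s\in A$ and $p_sz$ passes above $B\cup C$, and \emph{low} otherwise. By Lemma~\ref{le:owner} we can classify $y$ in $\Oh(\kappa^j)$ steps.

The three classes appear in the order low, middle, high. Indeed, let $z'$ be above $z$ and have owner $s'$. If $z$ is high, then so is $z'$, by Lemma~\ref{le:segments}(c). If $z$ is middle, the same lemma shows that $s'\notin C$ and that $p_{s'}z'$ passes above $C$. So $z'$ is middle if $s'\in B$. If $s'\in A$, then $p_{s'}z'$ passes above $s\in B$, hence above all of $B$, and $z'$ is high.

Two parametric searches over $y$ find the set of low values and the set of values that are not high. The triple is open at time $t$ exactly if these sets differ. This is a procedure with argument $t$ that takes $\Oh(\kappa^{2j})$ steps, and its answer is monotone by Lemma~\ref{le:open}(a). A parametric search over $t$ yields the deadline in $\Oh(\kappa^{4j})$ steps.

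It remains to see that every step takes constant time. A boundary point in the inner search is defined by $t$ and two sites. Each test on $t$ is therefore either a comparison with a stored deadline, or a first-order statement of constant size about $t$ and the coordinates and weights of $\Oh(1)$ sites. Consequently a new finite deadline is $x_{\max C}$, or an old deadline, or a boundary point of such a statement. In particular, the descriptions of deadlines do not grow with the level. We store all boundary points by their defining formulas. Every comparison is then a first-order statement of constant size, which quantifier elimination~\cite{BPR} reduces to $\Oh(1)$ arithmetic operations and sign tests.
\end{proof}

We complete each node as soon as its last weight is known. Altogether this takes $\sum_j\Oh(\kappa^{4j})\,n/\beta^j=\Oh(n)$ time.

\subsection{A stack of blocks}

We keep a stack of pairwise disjoint complete nodes, sorted by index with the largest indices on top. Levels never decrease from the top downwards. Let $S_l$ denote the stack nodes of level $l$. Each node of the tree also has a \emph{mark}, initially absent, which records that it should not return to the stack. There are two operations, and both end with a \emph{refill}.

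\begin{description}
\item[Add$(i)$.] This is called when $w_i$ becomes known. Push the leaf $\{i\}$, and let $s$ be maximal such that $\beta^s$ divides $i$. Then \emph{coarsen to level $s$}: for each stack node of level below $s$, unmark its proper ancestors of level at most $s$, and replace it by its ancestor of level $s$. Drop duplicates.
\item[Delete$(B)$.] Take $B$ off the stack and mark it.
\item[Refill.] While some $S_l$ is empty and $S_{l+1}$ is not, \emph{unpack} the topmost node of $S_{l+1}$: take it off the stack, mark it, and put its unmarked children in its place.
\end{description}

Stack nodes are always unmarked. They are also complete, because when $\beta^s$ divides $i$, all nodes of level $s$ that meet $\{1,\dots,i\}$ are complete. After each operation the nonempty levels are $0,1,\dots,h$ for some $h$, unless the stack is empty. Thus the top node is a leaf, and neighbors on the stack differ in level by at most one.

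To handle query $i$, after Add$(1),\dots,$ Add$(i-1)$, we apply the following rules until neither applies.
\begin{enumerate}[(R1)]
\item If three consecutive stack nodes are not open at time $x_{i+1}$, delete the middle one.
\item If the second node beats the top node at $p_{i+1}$, delete the top node.
\end{enumerate}
We then report the site on top of the stack, if there is one.

\begin{lemma}\label{le:correct}
If the owner of $p_{i+1}$ in $\{1,\dots,i-1\}$ is upper, then it is reported.
\end{lemma}
\begin{proof}
During query $i$, call a site \emph{needed} if it is an upper owner in some query $h\ge i$. We first show that a deleted node contains no needed site. For (R1) this follows from Lemma~\ref{le:open}(a) and~(b).

For (R2), let $\{k\}$ be the top node. Some $a<k$ is preferred to $k$ at $p_{i+1}$, and $p_ap_{i+1}$ passes above $k$. So $k$ is not the owner in query $i$. Suppose it is an upper owner in a query $h>i$. Then $k<h-1$, and by Lemma~\ref{le:segments}(b) the segment $p_kp_{h+1}$ avoids the whole path $p_{k+1}\cdots p_h$. It therefore passes above this path, and in particular above $p_{i+1}$. So it crosses $p_ap_{i+1}$. By Lemma~\ref{le:segments}(a), each of $a$ and $k$ is preferred to the other at the crossing, a contradiction.

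We now have the following invariant: every needed site that has been added lies in a stack node, and all nodes on the tree path from its leaf to that stack node are unmarked. Pushing a leaf, coarsening, and unpacking preserve this by construction, and we have just seen that deletions do.

When the rules stop, the upper owner thus lies in a stack node, and all consecutive triples are open. If that node were not the top one, then by Lemma~\ref{le:open}(c) the second node would beat the top node, and (R2) would apply.
\end{proof}

The analysis rests on the next bound.

\begin{lemma}\label{le:few}
For $l<s$, the nodes in $S_0\cup\dots\cup S_l$ have at most $l+2$ distinct ancestors of level $s$ at any moment. In particular, $|S_l|\le\beta(l+2)$.
\end{lemma}
\begin{proof}
Fix $s$. Call the level-$s$ node that is receiving new leaves \emph{current}. It is succeeded by the next one whenever we coarsen to level $s$ or higher. Let $m_l$ count the level-$s$ ancestors of $S_0\cup\dots\cup S_l$ other than the current node, and put $m_{-1}:=0$. We show by induction over time that $m_l\le l+1$ for all $l<s$.

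Pushing a leaf or deleting a node increases no $m_l$. Coarsening to a level $s'$ makes $m_l$ zero for $l<s'$ and leaves it unchanged for $s'\le l<s$. Unpacking a node into an empty level $S_l$ can increase only $m_l$. The new nodes have a common level-$s$ ancestor, so afterwards $m_l\le m_{l-1}+1\le l+1$.
\end{proof}

\begin{theorem}\label{th:linear}
A shortest bitonic tour of $n$ points in the plane, given in left-to-right order, can be computed in $\Oh(n)$ time.
\end{theorem}
\begin{proof}
We evaluate~\eqref{eq:dp} with two stacks, one for each mirror image. By Lemma~\ref{le:correct}, the better of the reported sites answers the query. The final minimum in~\eqref{eq:dp} is computed directly.

We first count markings. There are at most $n/\beta^j$ coarsenings to level $j$ or higher. By Lemma~\ref{le:few}, each unmarks at most $j+1$ nodes of level $j$. So nodes of level $j$ are marked at most $(j+2)n/\beta^j$ times in total. In particular there are $\Oh(n)$ unpackings, each taking $\Oh(1)$ time.

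The \emph{height} of an operation, including its refill, is the highest level of a node that it puts on or takes off the stack. An operation of height $h$ marks a node of level $h$ or is an Add with $s=h$. So there are at most $(h+3)n/\beta^h$ such operations.

We store the deadline of every consecutive triple on the stack. For each $j$ we also store the triple with the earliest deadline among those whose middle node has level at least $j$. An operation of height $h$ does not affect triples whose middle node has level $h+2$ or more. After the operation we recompute the deadlines of all other triples, and the minima for $j\le h+1$. By Lemma~\ref{le:few} there are $\Oh((h+1)^2)$ such triples, and their nodes have level at most $h+2$. By Lemma~\ref{le:deadline} the operation takes $\Oh((h+1)^2\kappa^{4h})$ time, apart from the unpackings.

The stored minimum for $j=0$ decides (R1) in constant time. Rule (R2) is decided in constant time too, since the two topmost nodes have level at most one. The rules are tested once per query and once more per deletion. The total time is
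\[
\Oh(n)+\sum_{h\ge0}\Oh\bigl((h+1)^3\bigr)\Bigl(\frac{\kappa^4}{\beta}\Bigr)^{h}n=\Oh(n).\qedhere
\]
\end{proof}

If we never coarsen, the stack holds only leaves, and each deadline depends on just three sites. Keeping the deadlines in a heap then gives a simple $\Oh(n\log n)$ algorithm.

\section{Faster pyramidal TSP}\label{se:pyramidal}

Recurrence~\eqref{eq:dp} holds for every order of the points. Call a maximal $x$-monotone subpath of $p_1p_2\cdots p_n$ a \emph{run}.

\begin{theorem}\label{th:runs}
A shortest pyramidal tour of an ordered set of $n$ points with $\rho$ runs can be computed in $\Oh(n+n\log n\log\rho)$ time.
\end{theorem}
\begin{proof}
Assign site $i$ and query $i$ to the run containing the edge $p_ip_{i+1}$. Each query keeps the best value found so far. We split the sequence of runs in half and recurse on the first half. We then build the additively weighted Voronoi diagram of the sites in the first half~\cite{Fortune}, and locate all query points of the second half in it. Finally we recurse on the second half. Each of the $\lceil\log\rho\rceil$ levels of recursion takes $\Oh(n\log n)$ time.

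When we reach a single run, its queries have been compared with all sites of earlier runs. For the sites of the run itself we use the algorithm of Section~\ref{se:linear}, after a reflection if the run goes leftwards. We set $w_i$ using the better of the two values. The weights satisfy~\eqref{eq:barrier}, which is all that the algorithm requires, so it takes time linear in the length of the run.
\end{proof}

The second logarithm disappears in the computation tree model. By a \emph{search} we mean the task of finding the position of a key in a sorted list. The next lemma is Fredman's argument~\cite{Fredman}.

\begin{lemma}\label{le:fredman}
Suppose an algorithm performs $N$ searches and, outside these, $\Oh(N)$ arithmetic operations, square roots, and comparisons. Suppose each comparison within a search is decided by the signs of $\Oh(1)$ members of a fixed family of $n^{\Oh(1)}$ polynomials. Let these polynomials have constant degree in $\Oh(n)$ variables, whose values are determined by the input and are available when they are needed. Then the algorithm can be simulated by a computation tree of depth $\Oh(N+n\log n)$.
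\end{lemma}
\begin{proof}
The family has $2^{\Oh(n\log n)}$ sign vectors~\cite{BPR}. We maintain a set $\Sigma$ of sign vectors that contains the true one. In a search, each vector in $\Sigma$ predicts the outcome of comparing the key with each item. Discard the vectors whose predictions do not describe a position in the list. Take a median of the positions predicted by the others, compare the key with the items on either side of it, and discard the vectors that were wrong. Either the search is finished or $|\Sigma|$ has been halved, in which case we repeat. So there are at most $N+\Oh(n\log n)$ rounds in total. The bookkeeping depends only on the outcomes of earlier comparisons and is free in a computation tree.
\end{proof}

\begin{theorem}\label{th:tree}
In the algebraic computation tree model, computing the length of a shortest pyramidal tour of $n$ ordered points in the plane has complexity $\Theta(n\log n)$. The lower bound holds even for orders with five runs.
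\end{theorem}
\begin{proof}
Use the recursion from Theorem~\ref{th:runs}, but continue it down to single indices. Fortune's algorithm~\cite{Fortune} for $m$ weighted sites processes $\Oh(m)$ events. Each event takes $\Oh(1)$ searches in the sweep-line status and the event queue, which we keep as sorted lists, and $\Oh(1)$ further operations. A second sweep of the same kind locates $\Oh(m)$ query points in the diagram. Degeneracies are removed by symbolic perturbation~\cite{EM}. Every comparison is a constant-size algebraic condition on $\Oh(1)$ points and their weights.

Lemma~\ref{le:fredman} therefore applies with $N=\Oh(n\log n)$, the variables being the $2n$ coordinates and the $n-1$ weights. The lower bound is proved in Appendix~\ref{se:lower}.
\end{proof}

\section{Faster bottleneck TSP}\label{se:bottleneck}

Put $p_{n+1}:=p_n$ and $M(k,i):=\max\{\ell_{k+1},\dots,\ell_{i-1}\}$, where an empty maximum is zero. Replace sums by maxima in the recurrence for $A$, and write $W_k$ for $A[k+1,k]$. We obtain
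\begin{equation}\label{eq:bn}
W_1=\ell_1,\qquad W_i=\min_{k<i}\ \max\{W_k,\ M(k,i),\ |p_kp_{i+1}|\}\quad(1<i\le n),
\end{equation}
and the optimal bottleneck value is $W_n$. We call the expression under the minimum the \emph{term $(k,i)$}. Let $\eps:=1/100$.

\begin{lemma}\label{le:approx}
In $\Oh(n\log n)$ time we can find $\lambda$ with $\lambda<W_n\le(1+\eps)\lambda$.
\end{lemma}
\begin{proof}
Let $D$ be the longer side of the bounding box of the points, so that $D/n\le W_n\le 2D$. Sort the points once by each coordinate. For $g\ge D/n$, a grid with cells of side $\eps g/10$ has $\Oh(n)$ rows and columns inside the box. By scanning and radix sorting we find, in $\Oh(n)$ time, the cell of each point and all pairs of nonempty cells at distance at most $g$.

Call index $1$ reachable if $\ell_1\le g$. Call $i>1$ reachable if there is a reachable $k<i$ such that $M(k,i)\le g$ and the cells of $p_k$ and $p_{i+1}$ are at distance at most $g$. It suffices to remember the last edge longer than $g$ and the last reachable index in each cell, so reachability is decided in $\Oh(n)$ time. If $n$ is reachable then $W_n\le(1+0.3\eps)g$, and otherwise $W_n>g$.

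Try $g=(D/n)(1+\eps/2)^h$ for $h=0,1,\dots$. The first success comes after $\Oh(\log n)$ trials, and then $\lambda:=g/(1+\eps/2)$ has the required property.
\end{proof}

Scale the input so that $\lambda=1$. From now on we round all values in~\eqref{eq:bn} that are below $1$ up to $1$, and all values above $1+\eps$ up to $\infty$. Rounding commutes with minima and maxima, and it does not change $W_n$.

Take a grid with cells of side $\eps$. An ordered pair $(C,C')$ of cells is \emph{near} if all distances between $C$ and $C'$ are at most $1$, \emph{far} if all exceed $1+\eps$, and \emph{critical} otherwise. In a critical pair all distances lie in $(1-3\eps,1+4\eps)$. Each cell occurs in $\Oh(1)$ pairs that are not far. The term $(k,i)$ belongs to the pair of cells that contain $p_k$ and $p_{i+1}$. Terms of far pairs are infinite.

For near pairs we need
\[
V_C(i):=\min\bigl\{\max\{W_k,M(k,i)\}: k<i,\ p_k\in C\bigr\}.
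\]
We have $V_C(i+1)=\max\{V_C(i),\ell_i\}$, except that for $p_i\in C$ we also take the minimum with $W_i$. We store $V_C$ only at these exceptional steps and use a range-maximum tree on $\ell_1,\dots,\ell_{n-1}$ in between. The near pairs then take $\Oh(\log n)$ time for each $i$.

Critical pairs are processed in batches by the following lemma, which is proved in Appendix~\ref{se:batch}.

\begin{lemma}\label{le:batch}
Let $(C,C')$ be critical. Given points $p_k\in C$ with values $\omega_k$ and query points $q\in C'$, with $m$ points in total, we can compute the rounded value of $\min_k\max\{\omega_k,|p_kq|\}$ for all $q$ in $\Oh(m\log m)$ time. The algorithm performs $\Oh(m)$ searches and $\Oh(m)$ other steps.
\end{lemma}

Once $W_1,\dots,W_s$ are known, one batch handles any chosen set of indices $k\le s$ against any chosen set of indices $i>s$. We take $\omega_k:=\max\{W_k,\ell_{k+1},\dots,\ell_s\}$, and afterwards take the maximum of the answer for $p_{i+1}$ and $M(s,i)$. In the bitonic case each point is needed in only $\Oh(1)$ batches, for the following reason.

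\begin{lemma}\label{le:return}
Let $x_1<\dots<x_n$, and let the term $(k,i)$ belong to a critical pair $(C,C')$. Suppose there are indices $k<j<k'\le i$ with $p_j\in C'$ and $p_{k'}\in C$. Then some term $(m,i)$ that belongs to a near pair is at most the term $(k,i)$, unless the latter is infinite.
\end{lemma}
\begin{proof}
Since $x_k<x_j<x_{k'}$, the cells $C$ and $C'$ are in the same column of the grid. Hence so are all of $p_k,\dots,p_{i+1}$. By symmetry let $C'$ be above $C$, and measure heights from $p_k$. Points of $C$ have height at most $\eps$, and points of $C'$ have height in $[1-4\eps,1+4\eps]$. So there is an index $m$ with $j\le m<k'$ such that $p_m$ has height at least $1/2$ and $p_{m+1}$ has height less than $1/2$.

If the term $(k,i)$ is finite, then $\ell_m\le 1+\eps$, because $k<m<i$. So $p_{m+1}$ has height at least $-1/2-\eps$, and $p_m$ has height at most $3/2+\eps$. It follows that $|p_kp_{m+1}|$ and $|p_mp_{i+1}|$ are both at most $1/2+6\eps$. Thus the terms $(k,m)$ and $(m,i)$ belong to near pairs. As $M(k,m)$ and $M(m,i)$ are at most $M(k,i)$, the term $(m,i)$ is at most $\max\{W_k,M(k,i),1\}$.
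\end{proof}

\begin{theorem}\label{th:bottleneck}
For $n$ points in the plane, the bottleneck bitonic \TSP{} can be solved in $\Oh(n\log n)$ time, and the bottleneck pyramidal \TSP{} in $\Oh(n\log^2 n)$ time. Both problems have complexity $\Theta(n\log n)$ in the algebraic computation tree model.
\end{theorem}
\begin{proof}
Consider the bitonic case. For each critical pair $(C,C')$, list the indices in $\{1,\dots,n+1\}$ whose points lie in $C\cup C'$. Cut this list into maximal stretches of indices from the same cell. By Lemma~\ref{le:return} we only need the terms $(k,i)$ for which $k$ lies in a stretch $S$ of $C$ and $i+1$ lies in the next stretch $Q$.

Let $s:=\max S$. If $s+1\in Q$, we evaluate the terms with $i=s$ directly. All remaining terms have $i>s$, and one batch evaluates them as soon as $W_s$ is known. The stretches have total size $\Oh(n)$, so the total time is $\Oh(n\log n)$.

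For an arbitrary order we recurse on the indices as in Theorem~\ref{th:tree}. Between the two halves we run one batch for each critical pair. On one level of the recursion the batches have total size $\Oh(n)$, and their values $\omega_k$ and $M(s,i)$ come from linear scans. This takes $\Oh(n\log^2 n)$ time, with $\Oh(n\log n)$ searches and $\Oh(n\log n)$ other operations on real numbers.

Every finite $\omega_k$ equals $\lambda$ or a distance between two input points. So every comparison in a search is a constant-size algebraic condition on $\lambda$ and $\Oh(1)$ input points, with one of $n^{\Oh(1)}$ choices of grid cells. Lemma~\ref{le:fredman} gives trees of depth $\Oh(n\log n)$. The matching lower bound, for bitonic and hence also for pyramidal tours, is proved in~\cite[Appendix~B.2]{BBJW}.
\end{proof}

\section{Conclusion}

For sorted input, the shortest bitonic tour costs $\Theta(n)$ and the bottleneck bitonic tour costs $\Theta(n\log n)$. For arbitrary orders both objectives cost $\Theta(n\log n)$ in the algebraic computation tree model.

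The main question left open is whether this last bound can be attained on the real RAM. The barrier property of Lemma~\ref{le:segments}(b) holds for every order. However, a path that is not monotone can pass behind its earlier points, and then the candidates are no longer ordered by index. It would also be interesting to find a linear-time algorithm for bitonic tours with a reasonable constant factor.

\appendix

\section{A lower bound for pyramidal TSP}\label{se:lower}

We prove the lower bound of Theorem~\ref{th:tree}. Let $n=4m+4$ and $\eta:=1/(10n)$. Given $u_1,\dots,u_m,v_1,\dots,v_m\in(0,\eta)$, we ask whether $u_k=v_i$ for some $k$ and $i$. The negative instances form at least $(m!)^2$ connected components, so by Ben-Or's theorem~\cite{BenOr} a computation tree for this question has depth $\Omega(m\log m)$.

Put $X_k:=3(m-k)+2$, $Y_i:=6m+4-3i$, and $T:=6m+3$. Define the points
\begin{gather*}
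O=(0,0),\qquad c=(1,0),\qquad c'=(T-1,0),\qquad Z=(T,0),\\
a_k'=(X_k,u_k),\qquad a_k=(X_k+\delta_k,u_k),\qquad\text{where }\ \delta_k=2+\tfrac12\bigl(|Oa_k'|-X_k\bigr),\\
b_i=(Y_i,v_i),\qquad b_i'=(Y_i-\delta_i',v_i),\qquad\text{where }\ \delta_i'=2+\tfrac12\bigl(|b_iZ|-T+Y_i\bigr).
\end{gather*}
They can be computed with $\Oh(m)$ operations, and they have distinct $x$-coordinates. Order them as
\[
O,\ \ a_1,a_1',\dots,a_m,a_m',\ c,\ \ c',\ b_1,b_1',\dots,b_m,b_m',\ \ Z.
\]
This order has five runs, of which the second and fourth go leftwards. We claim that $\OPT-L_n=T-8$ if some $u_k$ equals some $v_i$, and that $\OPT-L_n>T-8$ otherwise. The lower bound follows.

Unrolling~\eqref{eq:dp} shows that $\OPT-L_n$ is the minimum, over all chains $1=k_0<k_1<\dots<k_r<n$, of the cost
\[
\sum_{s=1}^r\bigl(|p_{k_{s-1}}p_{k_s+1}|-\ell_{k_s}\bigr)+|p_{k_r}p_n|.
\]
We say that the chain \emph{selects} the edges $p_{k_s}p_{k_s+1}$ for $s\ge1$, and we call the segments whose lengths are added its \emph{jumps}. A chain is \emph{good} if it selects exactly two leftward edges, one of the form $a_ka_k'$ and one of the form $b_ib_i'$.

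First set all $u_k$ and $v_i$ to zero. The points then lie at integer positions on a line. The edges $a_ka_k'$ and $b_ib_i'$ have length $2$, and the other leftward edges have length $1$. By telescoping, a chain costs $T-2(G-F)$, where $G$ is the total length of its selected leftward edges and $F$ is the total length of its leftward jumps. The jump between two successively selected edges of the same leftward run goes left by at least the sum of their lengths. So a run in which several edges are selected contributes at most zero to $G-F$. Hence a chain that is not good has $G-F\le3$ and costs at least $T-6$.

Restoring the true values moves each point by at most $2\eta$. This changes the cost of a chain by at most $8n\eta<1$. So chains that are not good cost more than $T-7$.

Now consider a good chain. It may also select $cc'$ and the last edge, and selecting the last edge does not change its cost. By the choice of $\delta_k$ and $\delta_i'$,
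\[
|Oa_k'|-\delta_k=x(a_k)-4\qquad\text{and}\qquad|b_iZ|-\delta_i'=T-x(b_i')-4.
\]
For $q$ to the right of $p$, let $e(p,q):=|pq|-(x(q)-x(p))$. This is nonnegative, and it vanishes exactly when $p$ and $q$ have the same height. If the chain does not select $cc'$, it costs $T-8+e(a_k,b_i')$. This equals $T-8$ if $u_k=v_i$ and is larger otherwise. If the chain selects $cc'$, it costs $T-8+e(a_k,c')+e(c,b_i')$, which exceeds $T-8$ because $u_k>0$. This proves the claim.

\section{Batched queries for the bottleneck problem}\label{se:batch}

\begin{proof}[Proof of Lemma~\ref{le:batch}]
Choose coordinates in which the center of $C$ is the origin and the center of $C'$ lies on the positive $y$-axis. The sites $p_k$ are within distance $\eps$ of the origin, and the queries lie in the half-strip $H:=[-\eps,\eps]\times[1/2,\infty)$. Raise all $\omega_k$ to at least $1$ and discard the sites with $\omega_k>1+\eps$. As in Section~\ref{se:pyramidal}, degeneracies are removed by symbolic perturbation.

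For $r\in[1,1+\eps]$, call site $k$ \emph{active} if $\omega_k\le r$. Let $U(r)$ be the part of $H$ covered by the disks of radius $r$ around the active sites. The answer for $q$ is the least $r$ with $q\in U(r)$, or $\infty$ if there is none.

Each disk meets $H$ in the region below an arc that spans the width of $H$. Two such arcs have equal radii, so they cross at most once, and the site further to the left is higher to the left of the crossing. Hence each site contributes at most one arc to the upper boundary of $U(r)$, and the arcs appear in the left-to-right order of their sites.

An active site that has no arc at some radius never gains one later. Indeed, suppose $z$ lies on the arc of $k$ at radius $r'$, and let $\omega_k\le r<r'$. No site active at radius $r'$ is closer to $z$ than $p_k$ is. The same then holds for the point of $p_kz$ at distance $r$ from $p_k$. This point lies in $H$, so it lies on the arc of $k$ at radius $r$.

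We increase $r$ from $1$ to $1+\eps$ and maintain the sorted list of arcs, together with an event queue. The common endpoint of two neighboring arcs moves along the bisector of their sites. There are two kinds of events.
\begin{itemize}
\item An arc shrinks to a point, possibly on a side of $H$. The radius at which this happens is determined by the arc and its neighbors. We delete the arc.
\item A site $k$ becomes active. We search the list for its position in the left-to-right order. Since arcs cross at most once, $k$ contributes an arc exactly if it lies above the current boundary at this position, that is, at the common endpoint of its two neighbors or at the appropriate side of $H$. If so, we walk outwards from there, delete the covered arcs, and shorten at most two others.
\end{itemize}
Each site enters the list at most once. So there are $\Oh(m)$ changes to the list and the queue, each taking $\Oh(1)$ searches.

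During the sweep we draw the paths of the arc endpoints, the parts of the boundary that are covered when a site becomes active, and the final boundary. These $\Oh(m)$ segments and circular arcs subdivide $U(1+\eps)$. Each face was covered by a single site, either on its activation or as its arc advanced, and that site attains the minimum throughout the face. A plane sweep with $\Oh(m)$ searches locates all queries in this subdivision. With balanced search trees the total time is $\Oh(m\log m)$.
\end{proof}

\end{document}
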